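\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HF}{\widehat{HF}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\Flow}{\operatorname{Flow}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\Spinc}{\operatorname{Spin}^c}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Linkless graphs and $L$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A connected graph $G\subset S^3$ determines a link with one component for each edge, whose surgeries are twisted doubles of the exterior of $G$. Planar graphs give the double branched covers of alternating links, and cones on planar graphs give Agol's flat augmented chainmail links. We prove that the link is a generalized $L$-space link, with the natural signs, exactly when $G$ is flat in the sense of Robertson, Seymour and Thomas. We also prove that no other construction reaches more graphs: the spanning tree polynomial of an abstract graph is realized by an orthant of $L$-space Dehn fillings if and only if the graph has a linkless embedding.
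\end{abstract}

\maketitle

\section{Introduction}

An {\it $L$-space} is a rational homology 3-sphere $Y$ with $\dim\HF(Y)=|H_1(Y;\Z)|$ \cite{OSlens}. It is a long-standing problem to describe these manifolds without Floer homology, and the $L$-space conjecture proposes an answer in terms of orders and foliations \cite{BGW}. A basic supply of examples is due to Ozsv\'ath and Szab\'o, who showed that the double branched cover of a non-split alternating link is an $L$-space \cite{OSdouble}. The order of its homology counts the spanning trees of a planar graph, and the surgery exact triangle lifts the deletion--contraction rule for this count.

Links whose large surgeries are $L$-spaces were singled out by Gorsky and N\'emethi \cite{GN}, and Liu allowed the surgeries to have mixed signs \cite{Liu}. Agol extended the deletion--contraction argument to alternating chainmail links and their augmentations \cite{Agol}, and Nie proved that the resulting $L$-spaces have non-orderable fundamental groups \cite{Nie}. In these examples the homology counts spanning trees of an {\it apex graph}, one that becomes planar when a vertex is removed. Agol asked whether the method yields further $L$-space links \cite[Section 8, Question (7)]{Agol}. Here we determine exactly which graphs it applies to.

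The answer comes from spatial graph theory. Conway and Gordon \cite{CG} and Sachs \cite{Sachs} found that every embedding of $K_6$ in $S^3$ contains two linked cycles. Robertson, Seymour and Thomas proved that a graph has an embedding without linked cycles if and only if it has a {\it flat} embedding, in which each cycle bounds a disk whose interior misses the graph \cite{RST}. Planar graphs and apex graphs have flat embeddings, and so do many others.

Given a connected graph $G\subset S^3$, we double its exterior and twist the gluing along the meridians of the edges, by amounts $w=(w_e)$. This produces a manifold $Y(G,w)$ whose homology counts weighted spanning trees. Our first main result, Theorem \ref{detect}, says that {\it $G$ is flat if and only if $Y(G,w)$ is an $L$-space for all positive weights $w$}. For the converse direction it is enough to test any two values of each weight. One may instead test a single closed manifold, obtained by gluing in twisted $I$-bundles over the Klein bottle. The forward direction contains the theorem of Ozsv\'ath and Szab\'o and those of Agol, and it gives $L$-spaces which do not come from apex graphs (Corollary \ref{new}).

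Our second main result does not refer to any construction. Call a 3-manifold with one boundary torus for each edge of an abstract graph $G$ a {\it Kirchhoff manifold} if the homology of its Dehn fillings is counted by the spanning tree polynomial of $G$. Every connected graph has one. Theorem \ref{linkless} says that {\it $G$ has a Kirchhoff manifold all of whose positive fillings are $L$-spaces if and only if $G$ is linklessly embeddable}. So the deletion--contraction pattern can be realized by $L$-spaces for $K_5$, but by no family of Dehn fillings for $K_6$ or the Petersen graph.

The induction in Section \ref{sflat} is modeled on \cite{OSdouble} and \cite{Agol}. The embedding in a diagonal lattice in Section \ref{sdetect} follows Greene's treatment of alternating links \cite{Greene}, and the use of Klein bottles to test slopes comes from Boyer and Clay \cite{BC}. Lemma \ref{unlink} is close in spirit to the results of Gorsky, Lidman, Liu and Moore on algebraically split $L$-space links \cite{GLLM}.

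{\bf Background:} Floer homology has coefficients in $\F=\Z/2$. We use the standard properties of cobordism maps and correction terms from \cite{OSabs,OStri}. The other results that we quote are stated in Section \ref{sdoubles}, apart from one theorem of Greene that is needed only for Corollary \ref{new}.

\section{Twisted doubles}\label{sdoubles}

\subsection{Flat graphs}

Graphs are finite and may have loops and multiple edges. Embeddings are tame. Throughout, $G$ is a connected graph with vertex set $V$ and oriented edge set $E$. We identify a subset $S\subset E$ with the subgraph $(V,S)$. Let $\Flow\subset\Z^E$ be the lattice of 1-cycles and $\Cut=\Flow^\perp$ the lattice of coboundaries. The coboundary of a vertex set $U$ is written $\delta U$.

\begin{definition}
A graph in $S^3$ is {\it flat} if each of its cycles bounds an embedded disk whose interior is disjoint from the graph.
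\end{definition}

The {\it Petersen family} consists of the seven simple graphs obtained from $K_6$ by $\Delta Y$ and $Y\Delta$ moves.

\begin{theorem}[\cite{CG,Sachs,RST}]\label{rst}
\begin{enumerate}
\item A graph in $S^3$ is flat if and only if the complement of each of its subgraphs has free fundamental group.
\item For an abstract graph, the following are equivalent: it has a linkless embedding; it has a flat embedding; it has no minor in the Petersen family.
\item Every embedding of a graph in the Petersen family contains two disjoint cycles with odd linking number.
\end{enumerate}
\end{theorem}

\subsection{Kirchhoff manifolds}

A {\it weight} is a number $q/p\in[0,\infty]$, with $p,q\geq0$ coprime integers. It is {\it positive} if $p,q>0$. For a vector of weights $w=(q_e/p_e)_{e\in E}$, put
$$\kappa_G(w)=\sum_T\ \prod_{e\in T}p_e\prod_{e\notin T}q_e,$$
where $T$ runs over the spanning trees. Weight $0$ on an edge corresponds to contracting it, and weight $\infty$ to deleting it. We have $\kappa_G(w)\ne0$ exactly when the edges of weight $0$ form a forest and the edges of finite weight form a connected spanning subgraph.

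\begin{definition}
Let $N$ be a compact connected oriented 3-manifold whose boundary consists of tori $\partial_eN$, $e\in E$, with homology bases $a_e,b_e$. Let $N(w)$ be the filling along the slopes $p_ea_e+q_eb_e$. Then $N$ is a {\it Kirchhoff manifold} for $G$ if
$$|H_1(N(w);\Z)|=\kappa_G(w)\quad\text{for all } w,$$
where an infinite group has order $0$. It is an {\it $L$-space Kirchhoff manifold} if moreover $N(w)$ is an $L$-space whenever all the weights are positive. For $S\subset E$, the {\it corner} $N[S]$ is the filling with weight $0$ on $S$ and $\infty$ elsewhere.
\end{definition}

So $N[S]$ is an integer homology sphere if $S$ is a spanning tree, and has $b_1>0$ otherwise.

Now let $G\subset S^3$. Form a regular neighborhood of $G$ from balls about the vertices and 1-handles about the edges, and let $X$ be its exterior. Let $c_e\subset\partial X$ be the meridian of the edge $e$, oriented to link $e$ positively. The exterior $X_S$ of a subgraph $S$ is obtained from $X$ by adding 2-handles along the curves $c_e$ with $e\notin S$.

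Let $DX=\partial(X\times[-1,1])$ be the double of $X$, and let $N_G$ be the exterior in $DX$ of the curves $c_e\times\{0\}$. Take $a_e$ to be the meridian of $c_e$ and $b_e$ the longitude given by $\partial X$, with signs chosen so that weight $w_e$ means $-1/w_e$ surgery. We write
$$Y(G,w)=N_G(w),\qquad Y(G)=Y(G,(1,\dots,1)).$$
For integer weights, $Y(G,w)$ consists of two copies of $X$ glued by $w_e$ Dehn twists along each $c_e$. Surgery on $c_e$ with slope $b_e$ adds a 2-handle to both copies. Hence
\begin{equation}\label{corner}
N_G[S]=DX_S.
\end{equation}
Giving weight $0$ to an edge $e$ that is not a loop produces the twisted doubles of the spatial graph $G/e$. Giving weight $\infty$ to an edge that is not a bridge produces those of $G-e$.

\begin{lemma}
$N_G$ is a Kirchhoff manifold for $G$.
\end{lemma}

\begin{proof}
The manifold $N_G$ consists of two copies of $X$ glued along a surface $P$, which has one planar component for each vertex. The map $H_1(P)\to H_1(X)$ is onto, so Mayer--Vietoris gives
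$$0\to H_1(X)\to H_1(N_G)\to\widetilde H_0(P)\to0.$$
The folding map $N_G\to X$ splits this sequence and kills each $a_e$. Thus $H_1(N_G)\cong\Z^E/\Flow\oplus\,\Z^E/\Cut$, with $a_e=(e,0)$ and $b_e=(0,e)$.

Fix a spanning tree $T$. For $e\in T$ and $f\notin T$, let $B_{ef}$ be the coefficient of $e$ in the fundamental cycle of $f$. The $a_e$ and $b_f$ form a basis of $H_1(N_G)$, with $b_e=\sum_fB_{ef}b_f$ and $a_f=-\sum_eB_{ef}a_e$. So $H_1(N_G(w))$ is presented by
$$\begin{pmatrix}p_T&q_TB\\-p_{E-T}B^t&q_{E-T}\end{pmatrix},$$
where the $p$'s and $q$'s are diagonal matrices. The minor of $B$ on rows $I$ and columns $J$ is $\pm1$ if $(T-I)\cup J$ is a spanning tree, and is $0$ otherwise. Expanding the determinant therefore gives $\kappa_G(w)$.
\end{proof}

If $T$ is a spanning tree then $X_T$ is a ball, so $N_G[T]=S^3$. Hence $N_G$ is the exterior of a link $L(G,T)\subset S^3$. The manifold $Y(G,w)$ is surgery on this link, with coefficient $-1/w_e$ for $e\in T$ and $w_e$ for $e\notin T$.

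\subsection{Examples and moves}

If $G$ lies in a 2-sphere, then $X$ is the exterior of a checkerboard surface of the alternating link with Tait graph $G$. Cutting along this surface shows that $Y(G)$ is the double branched cover of the link, up to orientation.

Next, join each vertex of a graph in the equatorial sphere to the north pole, and let $T$ consist of the new edges. The resulting apex graph $G$ is flat. The link $L(G,T)$ has a circle in the reflection sphere for each vertex of the planar graph, and a crossing circle for each of its edges. This is the flat fully augmented chainmail link of \cite[Section 2.3]{Agol}. The $L$-spaces of \cite[Theorems 3.2 and 4.2]{Agol} are, with reversed orientation, manifolds $Y(G,w)$ for such $G$.

Finally, a knot $K$ is a graph with one vertex and one edge. In this case $L(G,T)$ is the connected sum of $K$ with its reversed mirror image.

Rational weights can be traded for extra edges. A {\it Farey pair} is a pair of weights $r'=q'/p'<r''=q''/p''$ with $p'q''-q'p''=1$. Together with $r=(q'+q'')/(p'+p'')$ it forms a {\it Farey triple} $r'<r<r''$. Each positive weight is the middle term of exactly one Farey triple.

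\begin{lemma}\label{moves}
Let $w$ be positive, and let $r'<w_e<r''$ be a Farey triple. There is a spatial graph $G'$, obtained from $G$ by subdividing edges and adding parallel edges, with $Y(G')=Y(G,w)$. It has an edge $e'$ such that changing the weight of $e'$ from $1$ to $0$ or $\infty$ has the effect of changing $w_e$ to $r'$ or $r''$ respectively.
\end{lemma}

\begin{proof}
Subdividing an edge, or adding a parallel copy of it, glues the product of a circle and a pair of pants to the corresponding torus. Call the two resulting edges $1$ and $2$, and give edge $1$ weight $1$, so that $a_1+b_1=0$.

For a subdivision we have $b=b_1=b_2$ and $a=a_1+a_2$, so $pa_2+qb_2=pa+(p+q)b$. For a parallel copy we have $a=a_1=a_2$ and $b=b_1+b_2$, so $pa_2+qb_2=(p+q)a+qb$. These two elementary matrices generate the monoid of non-negative matrices in $SL_2(\Z)$. This monoid carries $0<1<\infty$ to every Farey triple. Apply the moves to each edge of $G$.
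\end{proof}

\subsection{$L$-space fillings}

For a compact oriented manifold $M$ with torus boundary, let $\cL(M)$ be the set of slopes with $L$-space filling. A knot in an $L$-space $Y$ is {\it Floer simple} if its knot Floer homology has dimension $|H_1(Y)|$. A connected sum is an $L$-space exactly when both summands are. We also need the following facts.

\begin{enumerate}
\item[(F1)] If $M(a)$ and $M(b)$ are $L$-spaces, $a\cdot b=\pm1$, and $|H_1(M(a+b))|=|H_1(M(a))|+|H_1(M(b))|$, then $M(a+b)$ is an $L$-space \cite[Proposition 2.1]{OSlens}. The maps in the underlying exact triangle are the maps of the 2-handle cobordisms \cite{OSdouble}.

\item[(F2)] If $\cL(M)$ contains two slopes, then it is either a closed interval or the complement of the rational longitude. The core of a filling whose slope is interior to $\cL(M)$ is Floer simple \cite{RR}.

\item[(F3)] Let $K$ be a null-homologous knot in an $L$-space $Y$. If $K$ is Floer simple, then it bounds a disk, because Floer simple knots minimize rational genus in their homology class \cite{NW}. If $+1$ or $-1$ surgery on $K$ is an $L$-space with the same correction terms as $Y$, then again $K$ bounds a disk \cite{Gainullin}.

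\item[(F4)] Glue the twisted $I$-bundle over the Klein bottle to $M$, matching its rational longitude with a slope $r$. The result is an $L$-space if and only if $r$ is interior to $\cL(M)$. Indeed, all fillings of the $I$-bundle except the longitudinal one are $L$-spaces \cite{BGW}. This gives the statement when $\partial M$ is compressible, and otherwise it follows from the gluing theorem of \cite{HRW}.

\item[(F5)] Let $N\not\cong T^2\times I$ be compact, orientable and irreducible, with distinct boundary tori $\partial_1$ and $\partial_2$, where $\partial_1$ is incompressible. There is a slope $r_0$ on $\partial_2$ such that $\partial_1$ is incompressible in each filling of $\partial_2$ at distance at least $3$ from $r_0$ \cite[Section 2.4]{CGLS}, \cite{Wu}.
\end{enumerate}

\section{Flat graphs give $L$-spaces}\label{sflat}

\begin{theorem}\label{flat}
If $G\subset S^3$ is flat, then $Y(G,w)$ is an $L$-space whenever $\kappa_G(w)\neq0$.
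\end{theorem}

\begin{proof}
We use induction on $\sum_e(p_e+q_e)$. Let $S_0$ and $S_\infty$ be the sets of edges of weight $0$ and $\infty$. Then $S_0$ is a forest and $G-S_\infty$ is connected. For an edge $e$ of positive weight, write $\kappa_G(w)=p_e\kappa_e'+q_e\kappa_e''$, where $\kappa_e'$ and $\kappa_e''$ are the values obtained by changing $w_e$ to $0$ and to $\infty$.

Suppose first that some such $e$ has $\kappa'_e,\kappa''_e>0$. Take the Farey triple $r'<w_e<r''$. Changing $w_e$ to $r'$ or to $r''$ gives two $L$-spaces, by induction. The orders of their homology groups add up to $\kappa_G(w)$, so (F1) applies.

Suppose next that some such $e$ has $\kappa_e'=0$. Then $e$ lies on a cycle $Z\subset S_0\cup\{e\}$. Since $G$ is flat, $X$ contains a properly embedded disk which meets $c_f$ once for each $f\in Z$ and misses the other meridians. Its double is a sphere in $DX$. Let $M$ be the manifold obtained by filling all tori except $\partial_eN_G$. The fillings along $Z-e$ are trivial surgeries, so the sphere gives a disk in $M$ with boundary $a_e$. Hence $M$ is the connected sum of $M(b_e)$ and a solid torus with meridian $a_e$. It follows that $Y(G,w)$ is the connected sum of $M(b_e)$ and a lens space of order $q_e$. The manifold $M(b_e)$ is an $L$-space by induction.

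In the remaining case, every edge of positive weight is a bridge of $G-S_\infty$. Then $T=G-S_\infty$ is a spanning tree. The curves $c_e$ with $e\in T$ lie on the sphere $\partial X_T\subset DX_T=S^3$, so they form an unlink. Thus $Y(G,w)$ is $S^3$ or a connected sum of lens spaces.
\end{proof}

{\bf Remark:} The proof uses only lens spaces, connected sums and the exact triangle. The argument at the end of the proof of \cite[Theorem 3.2]{Agol} therefore shows that these manifolds are also instanton $L$-spaces.

\section{The corners of an $L$-space Kirchhoff manifold are standard}

The results of this section apply to any Kirchhoff manifold, whether or not it is a double.

\begin{lemma}\label{closed}
If $N$ is an $L$-space Kirchhoff manifold for $G$, then $N(w)$ is an $L$-space whenever $\kappa_G(w)\ne0$.
\end{lemma}

\begin{proof}
We use induction on the number of edges of weight $0$ or $\infty$. Let $e$ be such an edge, and let $M$ be obtained by filling all the other tori. Making $w_e$ positive keeps $\kappa_G$ non-zero, so $\cL(M)$ contains all positive weights. The slope $w_e$ is a limit of these and is not the rational longitude. By (F2) it lies in $\cL(M)$.
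\end{proof}

\begin{lemma}\label{unlink}
Let $J=J_1\cup\dots\cup J_n$ be a link in a rational homology sphere $Y$. Suppose that each $J_i$ has a longitude $\lambda_i$ which is null-homologous in the exterior of $J$. Suppose also that there are signs $\sigma_i$ such that surgery on $J$ is an $L$-space for all non-zero rational coefficients with these signs. Then the $\lambda_i$ bound disjoint disks in the exterior of $J$.
\end{lemma}

\begin{proof}
Let $N$ be the exterior. If $n=1$, then $\cL(N)$ accumulates at $\lambda_1$. By (F2) it contains every other slope, and $J_1$ is a Floer simple knot in the $L$-space $Y$. Now (F3) applies.

Let $n>1$. After any allowed surgery on $J_n$, the remaining link satisfies the hypotheses. By induction, the torus $\partial_1N$ compresses in every allowed filling of $\partial_nN$.

Suppose that $\partial_1N$ is incompressible in $N$, and let $N_1$ be the irreducible connected summand containing it. Then $N_1$ must also contain $\partial_nN$. It is not $T^2\times I$, because $\lambda_1$ is null-homologous. There are allowed slopes at distance at least $3$ from any given slope, so (F5) is contradicted.

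Hence $\partial_1N$ compresses. The compressing slope is $\lambda_1$, since no other slope on $\partial_1N$ is null-homologous. The same holds for every component, and an innermost circle argument makes the disks disjoint.
\end{proof}

\begin{theorem}\label{standard}
Each corner of an $L$-space Kirchhoff manifold $N$ is the connected sum of a homology sphere $N[T]$, for some spanning tree $T$, with copies of $S^1\times S^2$.
\end{theorem}

\begin{proof}
Given $S\subset E$, extend a maximal forest of $S$ to a spanning tree $T$. The corners $N[S]$ and $N[T]$ differ only along the symmetric difference $S\triangle T$. Let $J\subset N[T]$ be the link formed by the cores of these fillings. Then $N[S]$ is an integral surgery on $J$.

If $I\subset S\triangle T$ has one or two elements, then $T\triangle I$ is not a spanning tree. This is clear from its size, unless $I=\{e,f\}$ with $e\in T-S$ and $f\in S-T$. In that case $T\triangle I$ contains the cycle in $(S\cap T)\cup\{f\}$. So the principal minors of size one and two of the linking matrix of $J$ vanish, and hence the matrix is zero.

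Give weight $0$ to $S\cap T$, weight $\infty$ to the complement of $S\cup T$, and arbitrary positive weights to $S\triangle T$. The term of $T$ in $\kappa_G$ is non-zero, so the filling is an $L$-space by Lemma \ref{closed}. On each component of $J$, the positive weights are all the non-zero surgery coefficients of one sign. By Lemma \ref{unlink}, $J$ is an unlink, and $N[S]$ is its $0$-surgery.
\end{proof}

\begin{cor}\label{converse}
If $Y(G,w)$ is an $L$-space for all positive $w$, then $G\subset S^3$ is flat.
\end{cor}

\begin{proof}
We have $N_G[T]=S^3$. By \eqref{corner} and Theorem \ref{standard}, $\pi_1(DX_S)$ is free for every $S$. It retracts onto $\pi_1(X_S)$, which is therefore free as well. Isolated vertices do not affect the fundamental group of a graph complement, so Theorem \ref{rst}(1) applies.
\end{proof}

\section{$L$-spaces detect flat embeddings}\label{sdetect}

We now weaken the hypothesis of Corollary \ref{converse} to a finite condition. The main step is to run the exact triangle backwards. This is possible because $Y(G)$ bounds sharp definite 4-manifolds on both sides, however $G$ is embedded.

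Let $\Char\subset\Z^E$ be the set of vectors with odd entries, and call an element of $\{\pm1\}^E$ a {\it sign vector}. The next lemma is known (see \cite{Greene}), and we include its short proof.

\begin{lemma}\label{signs}
Every class in $\Char/2(\Cut+\Flow)$ contains a sign vector.
\end{lemma}

\begin{proof}
Take a shortest vector $k$ in the class, and reorient the edges so that its entries are positive. Each edge lies in a directed cycle or a directed cut. If $x$ is the indicator vector of this cycle or cut, then $|k-2x|^2=|k|^2-4(k\cdot x-|x|^2)$. Minimality forces $k=1$ on the support of $x$.
\end{proof}

Let $D_e\subset S^3\subset S^4$ be the meridian disk of $e$, with boundary $c_e$. Blow up $S^4$ at the center of each $D_e$, obtaining $Q\cong\#^{|E|}\overline{\mathbb{CP}}{}^2$. Then $H_2(Q)=\Z^E$, the intersection form is minus the dot product, and $\Spinc(Q)=\Char$.

Let $A\subset Q$ be the union of $X\times[-1,1]$ with neighborhoods of the proper transforms of the $D_e$. These neighborhoods are 2-handles attached along the $c_e$ with framing $-1$, so $\partial A=Y(G)$. Since $H_1(X)=\Z^E/\Cut$ and $H_2(X)=0$, we have $H_1(A)=0$ and $H_2(A)=\Cut\subset\Z^E$.

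More generally, let $A_1\subset A_2\subset Q$ be submanifolds with rational homology sphere boundaries. Assume that $H_1(A_i)=0$ and that $H_2(A_i)$ is a primitive sublattice $\Lambda_i\subset\Z^E$. The sequence of the pair $(Q,A_i)$ shows that $Q-A_i$ has trivial $H_1$, and that its $H_2$ has image $\Lambda_i^\perp$. If $W$ is the cobordism between $\partial A_1$ and $\partial A_2$, the sequence of the pair $(Q,W)$ then gives
\begin{equation}\label{spinc}
\Spinc(W)=\Char/2(\Lambda_1+\Lambda_2^\perp).
\end{equation}
In particular $\Spinc(Y(G))=\Char/2(\Cut+\Flow)$.

Recall that $c_1^2+b_2\leq4d$ for a negative definite 4-manifold bounded by a rational homology sphere \cite[Theorem 9.6]{OSabs}. Apply this to $A$ and to its complement. For a sign vector $k$ the two inequalities add up to an equality, so both are equalities. Writing $k_F$ for the orthogonal projection of $k$ to the span of $\Flow$, we obtain
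\begin{equation}\label{d}
d(Y(G),[k])=\tfrac14\big(|k_F|^2-\operatorname{rank}\Flow\big),
\end{equation}
and $k$ minimizes the right side in its class. By Lemma \ref{signs}, this determines all the correction terms. They do not depend on the embedding. They are unchanged if we contract a bridge or delete a loop.

\begin{lemma}\label{twothree}
Suppose that $e$ is neither a loop nor a bridge of $G\subset S^3$. If $Y(G)$ and one of $Y(G-e)$, $Y(G/e)$ are $L$-spaces, then so is the other.
\end{lemma}

\begin{proof}
For a sublattice $\Lambda\subset\Z^E$, put $\Lambda_e=\{x\in\Lambda:x_e=0\}$. Let $A^-$ be $A$ without the handle for $e$. Let $A^+$ be $A$ together with a 2-handle along a parallel copy of $D_e$, disjoint from the blown-up points. Then $H_1(A^\pm)=0$, and
\begin{align*}
\partial A^-&=Y(G/e),& H_2(A^-)&=\Cut_e,& H_2(A^-)^\perp&=\Flow+\Z e,\\
\partial A^+&=Y(G-e),& H_2(A^+)&=\Cut+\Z e,& H_2(A^+)^\perp&=\Flow_e.
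\end{align*}
The cobordisms $W^-$ from $\partial A^-$ to $\partial A$ and $W^+$ from $\partial A$ to $\partial A^+$ induce two of the maps in the exact triangle
$$\HF(Y(G/e))\to\HF(Y(G))\to\HF(Y(G-e))\to\HF(Y(G/e)).$$

Put $Y=Y(G)$, and let $Y'$ be whichever of the other two manifolds is assumed to be an $L$-space. If $Y'=Y(G-e)$, put $W=W^+$ and $(\Lambda,\Lambda')=(\Cut,\Flow)$. If $Y'=Y(G/e)$, put $W=W^-$ and $(\Lambda,\Lambda')=(\Flow,\Cut)$. In both cases \eqref{spinc} reads
\begin{gather*}
\Spinc(Y)=\Char/2(\Lambda+\Lambda'),\qquad \Spinc(W)=\Char/2(\Lambda+\Lambda'_e),\\
\Spinc(Y')=\Char/2(\Lambda+\Lambda'_e+\Z e).
\end{gather*}
Write $[k]$ and $[k]'$ for the classes of $k$ on $Y$ and $Y'$. They label bases of $\HF(Y)$ and $\HF(Y')$. By Lemma \ref{signs}, applied to $G$ and to its minor, all these classes contain sign vectors.

\smallskip
{\it Claim:} For $u\in\Spinc(W)$, the map $F_{W,u}$ is non-zero if and only if $u$ contains a sign vector.

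By the blow-up formula, the map $F_{Q,k}\colon\HF(S^3)\to\HF(S^3)$ of the twice punctured manifold $Q$ is non-zero exactly when $k$ is a sign vector. This map is the composition of the maps of $W$ and of the two pieces of $Q-W$. So for a sign vector all three factors are non-zero.

Conversely, suppose that $F_{W,u}\neq0$. For each piece of $Q-W$, choose a sign vector which agrees with $u$ on the boundary of that piece. Glue their restrictions to $u$, obtaining $k\in\Spinc(Q)$. Then $F_{Q,k}$ is a composition of non-zero maps between one-dimensional spaces. So $k$ is a sign vector, and the claim is proved.

\smallskip
Let $\phi\colon\HF(Y)\to\HF(Y')$ be $F_W$ in the first case and the transpose of $F_W$ in the second. We show that $\phi$ is onto.

Fix a sign vector $k$. Every $x\in\Z^E$ satisfies $k\cdot x\leq|x|^2$, with equality exactly when $x_f\in\{0,k_f\}$ for all $f$. Call such an $x$ {\it $k$-positive}. For $x\in\Lambda$ and $z\in\Lambda'$ we have
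$$|k-2x-2z|^2=|k|^2+4(|x|^2-k\cdot x)+4(|z|^2-k\cdot z).$$
So $k-2x-2z$ is a sign vector exactly when $x$ and $z$ are $k$-positive. Its class in $\Spinc(W)$ depends only on $z_e\in\{0,k_e\}$, and the two values give different classes. By the claim, there are two possibilities:
\begin{itemize}
\item No $k$-positive $z\in\Lambda'$ has $z_e\ne0$. Then $\phi[k]=[k]'$.
\item Some $k$-positive $z\in\Lambda'$ has $z_e\ne0$. Then $\phi[k]=[k]'+[k-2z]'$.
\end{itemize}

Every class on $Y'$ is represented by a sign vector with $k_e=1$. Since $e$ is neither a loop nor a bridge, there is $y\in\Lambda$ with $y_e=1$. In the second possibility, $k^*=k-2z+2e$ is a sign vector with
$$k^*_e=1,\qquad [k^*]'=[k-2z]',\qquad k^*\cdot y=k\cdot y+2.$$
Descending induction on $k\cdot y$ now shows that every $[k]'$ is in the image of $\phi$.

By exactness, $\HF$ of the third manifold has dimension $|H_1(Y)|-|H_1(Y')|$. By deletion--contraction, this is the order of its first homology.
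\end{proof}

\begin{lemma}\label{line}
Fix positive weights on all edges of $G\subset S^3$ except $e$. If $Y(G,w)$ is an $L$-space for two positive values of $w_e$, then it is an $L$-space for all positive values.
\end{lemma}

\begin{proof}
Let $M$ be obtained by filling the other tori. The longitude of $M$ is not a positive weight. So by (F2), $\cL(M)$ contains an interval of positive weights, and hence a Farey pair. Choose a Farey pair in $\cL(M)\cap[0,\infty]$ whose numerators and denominators have the least sum. If it is $\{0,\infty\}$, then repeated use of (F1) finishes the proof.

Otherwise, one member of the pair is the middle term of a Farey triple containing the other member. By minimality, the third term $s$ is not in $\cL(M)$. Realize this triple by an edge $e'$ of a graph $G'$, as in Lemma \ref{moves}. By Lemma \ref{twothree}, $e'$ is a loop or a bridge.

If $e'$ is a loop, then $s$ corresponds to weight $0$, and the pair gives $Y(G')$ and $Y(G'-e')$. Since $a_{e'}$ is null-homologous, $Y(G')$ is $+1$ surgery on a null-homologous knot in $Y(G'-e')$, whose exterior is $M$. If $e'$ is a bridge, then $b_{e'}$ is null-homologous, and in the same way $Y(G')$ is $-1$ surgery on a null-homologous knot in $Y(G'/e')$.

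In both cases the two $L$-spaces have the same correction terms, by \eqref{d}. The knot is therefore trivial by (F3). So every non-longitudinal filling of $M$ is an $L$-space.
\end{proof}

For positive $w$, let $\widehat Y(G,w)$ be obtained by gluing a twisted $I$-bundle over the Klein bottle to each torus $\partial_eN_G$, in any way that matches its rational longitude with the slope $w_e$. Following \cite[Definition 2.9]{Liu}, a link is a {\it generalized $L$-space link} with given signs if all sufficiently large integer surgeries with those signs are $L$-spaces.

\begin{theorem}\label{detect}
For a connected graph $G\subset S^3$ with a spanning tree $T$, the following are equivalent.
\begin{enumerate}
\item $G$ is flat.
\item $Y(G,w)$ is an $L$-space for every positive $w$.
\item $L(G,T)$ is a generalized $L$-space link, with sign $-$ on the edges of $T$ and $+$ on the other edges.
\item One can choose two positive weights for each edge so that all $2^{|E|}$ resulting manifolds $Y(G,w)$ are $L$-spaces.
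\item $\widehat Y(G,w)$ is an $L$-space for some positive $w$.
\end{enumerate}
If these hold, then $\widehat Y(G,w)$ is an $L$-space for every positive $w$.
\end{theorem}

\begin{proof}
Theorem \ref{flat} and Corollary \ref{converse} show that (1) and (2) are equivalent. Clearly (2) implies (3), and (3) implies (4). Applying Lemma \ref{line} to one edge at a time shows that (4) implies (2).

Assume (2), and replace the filling solid tori by $I$-bundles one at a time. By (F4) and induction, at each stage the manifold is an $L$-space for all positive weights. This proves (5) and the last statement.

Assume (5), and replace the $I$-bundles by solid tori one at a time. Suppose that two positive weights have been chosen on each of the first $j$ edges, giving $2^j$ $L$-spaces. Remove the next $I$-bundle, on the edge $e$, from each of them. By (F4), $w_e$ is an interior $L$-space slope for all $2^j$ resulting manifolds. So we can choose two positive weights near $w_e$ which work for all of them. After the last edge we have (4).
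\end{proof}

\begin{cor}
If $G$ is not flat, then $Y(G,w)$ fails to be an $L$-space for at least $(n-1)^{|E|}$ of the vectors $w\in\{1,\dots,n\}^E$.
\end{cor}

\begin{proof}
For $n\geq2$ there is at least one such $w$, by Theorem \ref{detect}. By Lemma \ref{line}, each coordinate line containing one of them contains at least $n-1$. The bound follows by induction on the number of coordinates.
\end{proof}

There are 3-connected graphs which have flat embeddings and are not apex. An example is the J{\o}rgensen graph, obtained by joining two new vertices to all six vertices of a triangular prism \cite{NPP}.

\begin{cor}\label{new}
Let $G\subset S^3$ be a flat, simple, 3-connected graph which is not apex. Then the $L$-space $Y(G)$ is not orientation-preservingly homeomorphic to $Y(G',w)$ for any planar or apex graph $G'$ and any positive $w$.
\end{cor}

\begin{proof}
The class of planar and apex graphs is closed under minors and under the moves of Lemma \ref{moves}. So a homeomorphism would give a bridgeless graph $G'$ in this class for which $Y(G')$ and $Y(G)$ have isomorphic correction terms. By \eqref{d}, these are the $d$-invariants of the flow lattices in the sense of \cite{Greene}. Greene proved that this invariant determines a 2-edge-connected graph up to 2-isomorphism \cite[Theorem 1.3]{Greene}. Since $G$ is 3-connected, Whitney's theorem gives $G\cong G'$, a contradiction.
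\end{proof}

\section{Only linkless graphs have $L$-space Kirchhoff manifolds}

A graph with no flat embedding has many Kirchhoff manifolds which are not doubles. We show that none of them has all positive fillings $L$-spaces. The obstruction is a triple cup product in one of the corners.

\begin{theorem}\label{linkless}
A connected graph has an $L$-space Kirchhoff manifold if and only if it has a linkless embedding in $S^3$.
\end{theorem}

From now on, homology and linking numbers are taken mod $2$. Let $\cZ(G)\subset\F^E$ be the cycle space. We begin with some linear algebra.

\begin{lemma}\label{forms}
Let $G$ be simple. For each vertex $v$, let $\omega_v$ be a symmetric bilinear form on $\cZ(G)$ whose restriction to $\cZ(G-v)$ is zero. Suppose that $\sum_v\omega_v=0$. Then there is a function $\theta$ on unordered pairs of disjoint edges, with values in $\F$, such that for all vertex-disjoint cycles $Z$ and $Z'$,
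$$\sum_{v\in Z}\omega_v(Z,Z')=\sum_{e\in Z,\ f\in Z'}\theta(e,f).$$
\end{lemma}

\begin{proof}
We have $\cZ(G)\cap\F^{E(G-v)}=\cZ(G-v)$. So there is a projection $\F^E\to\cZ(G)$ carrying $\F^{E(G-v)}$ into $\cZ(G-v)$. Pulling back $\omega_v$ extends it to a symmetric form $\Omega_v$ on $\F^E$, with $\Omega_v(e,f)=0$ unless $e$ or $f$ meets $v$.

The symmetric form $\sum_v\Omega_v$ restricts to zero on $\cZ(G)$, which is the common kernel of the functionals $\delta v$. Hence
$$\sum_v\Omega_v=\sum_v\big(\delta v\otimes\psi_v+\psi_v\otimes\delta v+\epsilon_v\,\delta v\otimes\delta v\big)$$
for some functionals $\psi_v$ and scalars $\epsilon_v$. Add the $v$-th term on the right to $\Omega_v$. This preserves all the stated properties of $\Omega_v$, and now $\sum_v\Omega_v=0$ on $\F^E$.

For disjoint edges $e$ and $f$, put $\theta(e,f)=\sum_{v\in e}\Omega_v(e,f)$. Then $\theta(e,f)+\theta(f,e)=\sum_{v}\Omega_v(e,f)=0$, so $\theta$ is symmetric. If $e\in Z$ and $f\in Z'$, the only vertices of $Z$ with $\Omega_v(e,f)\neq0$ are ends of $e$. The formula follows.
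\end{proof}

\begin{proof}[Proof of Theorem \ref{linkless}]
A linklessly embeddable graph has a flat embedding by Theorem \ref{rst}(2), and then Theorem \ref{flat} applies.

For the converse, let $N$ be an $L$-space Kirchhoff manifold for $G$, and suppose that $G$ has a minor in the Petersen family. Since $G$ is connected, this minor is obtained by contracting a forest and deleting some edges. Fill the corresponding tori with weights $0$ and $\infty$. By Lemma \ref{closed}, the result is an $L$-space Kirchhoff manifold for the minor. So we may assume that $G$ itself is in the Petersen family. Embed $G$ in $S^3$ in any way. We will compare $N$ with $N_G$.

\smallskip
{\it Cohomology.} Fix a spanning tree $T$. Then $N$ is the exterior of a link in the homology sphere $N[T]$, with meridians $a_e$ for $e\in T$ and $b_f$ for $f\notin T$. Frame each component by the other basis curve. The principal minor of the linking matrix on a set $I$ is $\pm1$ if $T\triangle I$ is a spanning tree, and $0$ otherwise.

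Taking $|I|\leq2$ shows that the framings are zero. It also shows that a linking number is non-zero only for a pair $f\notin T$, $e\in T$ with $e$ on the fundamental cycle of $f$, in which case it is $\pm1$. Therefore the map
$$\xi\mapsto(z,u)=\big((\xi(b_e))_e,\ (\xi(a_e))_e\big)$$
identifies $H^1(N;\F)$ with the space $\mathcal H$ of pairs consisting of a mod $2$ cycle $z$ and a mod $2$ coboundary $u$. The same is true of $N_G$. The class $(z,u)$ extends over the corner $N[S]$ exactly when $z$ is supported in $S$ and $u$ vanishes on $S$. The extension is unique.

\smallskip
{\it A trilinear form.} Glue $N$ to $N_G$, matching the curves $a_e$ and $b_e$. This gives a closed 3-manifold $R$, which need not be orientable. By Mayer--Vietoris there is a linear map $\mathcal H\to H^1(R;\F)$, $\xi\mapsto\tilde\xi$, such that $\tilde\xi$ restricts to $\xi$ on both halves. Define a symmetric trilinear form on $\mathcal H$ by
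$$\omega(\xi_1,\xi_2,\xi_3)=\langle\tilde\xi_1\cup\tilde\xi_2\cup\tilde\xi_3,[R]\rangle.$$

Suppose that all three classes extend over the corner $S$. Attach the solid tori of this corner to $R$, along the common boundary of the two halves. The classes $\tilde\xi_i$ extend over the resulting space, in which $[R]=[N[S]]+[N_G[S]]$. By Theorem \ref{standard}, all products of degree one classes vanish in $N[S]$. Using \eqref{corner}, we conclude that
\begin{equation}\label{triple}
\omega(\xi_1,\xi_2,\xi_3)=\langle\xi_1\cup\xi_2\cup\xi_3,[DX_S]\rangle.
\end{equation}

\smallskip
{\it Linking numbers.} Let $z$ be a cycle in $S$, and let $\ell_z\in H^1(X_S;\F)$ be given by linking with $z$. The class $(z,0)$ on $DX_S$ is the pullback of $\ell_z$ by the folding map. Let $U$ be the vertex set of a component of $S$, and let $\Sigma_U$ be the component of $\partial X_S$ surrounding it. The class $(0,\delta U)$ is Poincar\'e dual to $\Sigma_U$. Both statements are checked by evaluating on the $a_e$ and $b_e$. So for cycles $z,z'$ in $S$, equation \eqref{triple} gives
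$$\omega\big((z,0),(z',0),(0,\delta U)\big)=\langle\ell_z\cup\ell_{z'},[\Sigma_U]\rangle.$$

Put $\omega_v(z,z')=\omega((z,0),(z',0),(0,\delta v))$. These forms are symmetric, and their sum is zero because $\sum_v\delta v=0$.

First take $S=E(G-v)$ and $U=\{v\}$. Then $\Sigma_U$ is a sphere, so $\omega_v$ restricts to zero on $\cZ(G-v)$.

Next take $S=Z\cup Z'$ for vertex-disjoint cycles $Z$ and $Z'$, and let $U$ be the vertex set of $Z$. Then $\Sigma_U$ is a torus. On its meridian, $\ell_Z=1$ and $\ell_{Z'}=0$. On a longitude, $\ell_{Z'}=\lk(Z,Z')$. Hence
$$\sum_{v\in Z}\omega_v(Z,Z')=\lk(Z,Z').$$

By Lemma \ref{forms}, there is a function $\theta$ on unordered pairs of disjoint edges with $\lk(Z,Z')=\sum_{e\in Z,f\in Z'}\theta(e,f)$. For each pair with $\theta(e,f)=1$, change the embedding by pushing a finger of $e$ once through $f$. This changes $\lk(Z,Z')$ exactly when one of the two edges is in $Z$ and the other is in $Z'$. In the new embedding, every pair of disjoint cycles has even linking number. This contradicts Theorem \ref{rst}(3).
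\end{proof}

\section{Conclusion}

The following questions are left open.

\begin{enumerate}
\item Can $Y(G,w)$ be an $L$-space for even one positive $w$ when $G$ is not flat? Theorem \ref{detect} excludes a product of pairs of such weights, but our argument does not exclude an isolated one.

\item If $G$ is not flat, does some prime summand of $Y(G,w)$ carry a taut foliation? The $L$-space conjecture predicts this for most $w$.

\item Kirchhoff manifolds make sense for any regular matroid, with bases in place of spanning trees. The matroids having an $L$-space Kirchhoff manifold form a class closed under minors and duality, and Theorem \ref{linkless} identifies its graphic and cographic members. What are its excluded minors? Does it contain $R_{10}$?

\item Greene and Levine asked whether every strong $L$-space is the double branched cover of an alternating link \cite{GL}. Is $Y(G)$ a strong $L$-space for any flat non-planar graph $G$?
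\end{enumerate}

\begin{thebibliography}{99}

\bibitem{Agol} I. Agol, {\it Chainmail links and $L$-spaces}, arXiv:2306.10918.

\bibitem{BC} S. Boyer and A. Clay, {\it Foliations, orders, representations, L-spaces and graph manifolds}, Adv. Math. 310 (2017).

\bibitem{BGW} S. Boyer, C. McA. Gordon and L. Watson, {\it On L-spaces and left-orderable fundamental groups}, Math. Ann. 356 (2013).

\bibitem{CG} J. H. Conway and C. McA. Gordon, {\it Knots and links in spatial graphs}, J. Graph Theory 7 (1983).

\bibitem{CGLS} M. Culler, C. McA. Gordon, J. Luecke and P. B. Shalen, {\it Dehn surgery on knots}, Ann. of Math. 125 (1987).

\bibitem{Gainullin} F. Gainullin, {\it Heegaard Floer homology and knots determined by their complements}, Algebr. Geom. Topol. 18 (2018).

\bibitem{GLLM} E. Gorsky, T. Lidman, B. Liu and A. H. Moore, {\it Triple linking numbers and Heegaard Floer homology}, Int. Math. Res. Not. (2023).

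\bibitem{GN} E. Gorsky and A. N\'emethi, {\it Links of plane curve singularities are L-space links}, Algebr. Geom. Topol. 16 (2016).

\bibitem{Greene} J. E. Greene, {\it Lattices, graphs, and Conway mutation}, Invent. Math. 192 (2013).

\bibitem{GL} J. E. Greene and A. S. Levine, {\it Strong Heegaard diagrams and strong L-spaces}, Algebr. Geom. Topol. 16 (2016).

\bibitem{HRW} J. Hanselman, J. Rasmussen and L. Watson, {\it Bordered Floer homology for manifolds with torus boundary via immersed curves}, J. Amer. Math. Soc. 37 (2024).

\bibitem{Liu} Y. Liu, {\it L-space surgeries on links}, Quantum Topol. 8 (2017).

\bibitem{NPP} R. Naimi, A. Pavelescu and E. Pavelescu, {\it New bounds on maximal linkless graphs}, Algebr. Geom. Topol. 23 (2023).

\bibitem{NW} Y. Ni and Z. Wu, {\it Heegaard Floer correction terms and rational genus bounds}, Adv. Math. 267 (2014).

\bibitem{Nie} Z. Nie, {\it Chainmail links and non-left-orderability}, arXiv:2310.16830.

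\bibitem{OSabs} P. Ozsv\'ath and Z. Szab\'o, {\it Absolutely graded Floer homologies and intersection forms for four-manifolds with boundary}, Adv. Math. 173 (2003).

\bibitem{OSlens} P. Ozsv\'ath and Z. Szab\'o, {\it On knot Floer homology and lens space surgeries}, Topology 44 (2005).

\bibitem{OSdouble} P. Ozsv\'ath and Z. Szab\'o, {\it On the Heegaard Floer homology of branched double-covers}, Adv. Math. 194 (2005).

\bibitem{OStri} P. Ozsv\'ath and Z. Szab\'o, {\it Holomorphic triangles and invariants for smooth four-manifolds}, Adv. Math. 202 (2006).

\bibitem{RR} J. Rasmussen and S. D. Rasmussen, {\it Floer simple manifolds and L-space intervals}, Adv. Math. 322 (2017).

\bibitem{RST} N. Robertson, P. Seymour and R. Thomas, {\it Sachs' linkless embedding conjecture}, J. Combin. Theory Ser. B 64 (1995).

\bibitem{Sachs} H. Sachs, {\it On a spatial analogue of Kuratowski's theorem on planar graphs---an open problem}, in Graph Theory ({\L}ag\'ow, 1981), Lecture Notes in Math. 1018, Springer, 1983.

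\bibitem{Wu} Y.-Q. Wu, {\it Incompressibility of surfaces in surgered 3-manifolds}, Topology 31 (1992).

\end{thebibliography}

\end{document}
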